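# A short proof and a correction of the stability theorem for the $L^p$-norm of curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maity's theorem asserts that space forms and their products are strictly stable for $\int|R|^p\,dv$ in certain ranges of $p$. We treat all its cases with one inequality, obtained by completing a square and applying the Gauss equation to the factors. Two assertions of the theorem are false: the range of $p$ for spherical products, and the diagonal form of the Hessian on products. We prove all the other assertions, extend the result for hyperbolic products, and determine the exact range for spherical products.

## 1. Results

Let $(M,g)=(M_1,g_1)\times\dots\times(M_r,g_r)$. Each factor is closed and connected, has dimension $m\ge3$, and has constant curvature $c\neq0$. Put $n=rm$ and rescale so that $c=\pm1$. Consider
$$\mathcal R_p=\int_M|R|^p\,dv$$
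on metrics with the same volume as $g$. The metric $g$ is critical, and we write $H_p$ for the Hessian. We call $g$ *strictly stable* if, for some $\epsilon>0$,
$$H_p(h,h)\ge\epsilon\|h\|^2\qquad\text{whenever }\ \delta h=0\ \text{ and }\ \int_M\operatorname{tr}h=0 .$$
A symmetric 2-tensor is *TT* if it is trace-free and divergence-free.

Maity [M1, Theorem 1.1] asserts strict stability in the following cases. Her products have two factors of the above kind; see [M1, §5].

- (i) $r=1$, $c=1$, $p\ge2$.
- (ii) $r=1$, $c=-1$, $p\ge n/2$.
- (iii) $r=2$, $c=1$, $2\le p\le n$.
- (iv) $r=2$, $c=-1$, $n/2\le p\le n$.

The theorem adds that $H_p$ is *diagonal* in all four cases. This means that TT tensors are $H_p$-orthogonal to the volume-preserving elements of $\operatorname{Im}\delta^*+C^\infty(M)g$.

**The theorem cannot be proved as stated.** On $S^3\times S^3$, let $f$ be a linear coordinate function on the first factor. Put $g_t=g_1+\varphi^2g_2$ with $\varphi^3=1+3tf$. The volume is constant, and the curvature formulas for warped products give
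$$\mathcal R_2(g_t)=12\int_M\Big(\varphi^3+\varphi\,|\operatorname{Hess}\varphi|^2+\varphi^{-1}(1-|d\varphi|^2)^2\Big)dv_g .$$
We have $\|\operatorname{Hess}f\|^2=\|df\|^2=3\|f\|^2$ and $\varphi^{-1}=1-tf+2t^2f^2+O(t^3)$. Hence
$$\mathcal R_2(g_t)=\mathcal R_2(g)+12(3-6+2)\|f\|^2t^2+O(t^3).$$
The second variation is negative, contrary to (iii).

Here is the corrected theorem. Set
$$q(x)=\frac{x^2}{m-1}-2cx+4,\qquad\text{and, for }c=1,\qquad p_x=m+2-\Big(\frac{x-m}{2m(x-2)}+\frac1{q(x)}\Big)^{-1}.$$

**Theorem.**

**(a)** A spherical space form is strictly stable for all $p\ge2$.

**(b)** If $c=-1$, then $g$ is strictly stable for all $r\ge1$ and all $p\ge n/2$.

**(c)** Let $r=2$, $c=1$ and $p\ge2$. Then $g$ is strictly stable if and only if $p>p_x$ for every positive Laplace eigenvalue $x$ of $M_1$ or $M_2$. The condition
$$p>p_m=\frac{(n-1)(n-4)}{n-2}$$
is always sufficient. It is necessary if one factor is the round sphere.

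**(d)** If $r=1$, then $H_p$ is diagonal for every $p$. If $r=2$, it is diagonal for no $p$.

Thus (i), (ii) and (iv) hold in full, and parts (c) and (d) decide every remaining case of the original statement.

**Previous work.** For $p=2$, the sphere is due to Muto [Mu]. Gursky and Viaclovsky [GV] proved strict local minimality of $\mathcal R_2$ at spherical space forms, at hyperbolic manifolds of dimension 3 or 4, and at $S^2\times S^2$. Sheng and Wang [SW] treat general quadratic functionals at space forms.

The shortest earlier route to (i) and (ii) that I know combines the TT and conformal Hessian formulas in [M2]. For (iii) and (iv) I know only the argument of [M1]. Bhattacharya and Maity [BM] test the stability of products with warped variations, as we did above; for $\mathcal R_2$ they treat factors of opposite curvature.

**What is new.** The proofs in [M1, M2, SW] linearize the fourth-order Euler–Lagrange operator term by term. In [M1] this takes a six-part lemma for space forms, five more lemmas for products, and separate TT and conformal computations for each.

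We never compute that operator. We use only first variations of curvature and of the Hilbert functional, and one computation covers all cases. Also new are (c), the failure of diagonality in (d), and the removal of the restrictions $p\le n$ and $r=2$ from (iv).

## 2. Standard facts

We use full tensor norms, and $R_{ijij}$ is sectional curvature. The symbols $\langle\,,\rangle$ and $\|\cdot\|$ refer to $L^2$. We write $\Delta=\delta d\ge0$ on functions, $\delta^*$ for the symmetrized covariant derivative, and $\lambda=(m-1)c$. A dot denotes $d/dt$ at $t=0$. All tensors are smooth; this loses nothing, since $H_p$ is continuous in the $W^{2,2}$ norm.

If $\dot g=h$, then by [Be, 1.174]
$$2\dot R_{IJKL}=\nabla_J\nabla_Kh_{IL}+\nabla_I\nabla_Lh_{JK}-\nabla_I\nabla_Kh_{JL}-\nabla_J\nabla_Lh_{IK}+R_{IJKN}h_{NL}+R_{IJNL}h_{NK}.\tag{1}$$

The rest of this section concerns a single factor. Define operators on functions, 1-forms and TT tensors, respectively, by
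$$X=\Delta-mc,\qquad P=\frac{\delta d}{2(m-1)},\qquad A=\nabla^*\nabla+2c .$$
If $c=1$, the spectrum of $\Delta$ lies in that of the sphere, $\{0,m,2m+2,\dots\}$. The integral formulas of Bochner and Yano read
$$\|\operatorname{Hess}u\|^2=\langle\Delta(\Delta-\lambda)u,u\rangle,\qquad \|\delta^*\xi\|^2-\|\delta\xi\|^2=(m-1)\langle(P-c)\xi,\xi\rangle.\tag{2}$$
In particular, the trace-free Hessian satisfies $\|\operatorname{Hess}^\circ u\|^2=\frac{m-1}m\langle\Delta Xu,u\rangle$.

Every symmetric 2-tensor has the form $k+ug+\delta^*\zeta$ with $k$ TT [Be, 4.57]. This is York's decomposition. The form $\zeta$ is given by the Green operator of a fixed elliptic operator, so it depends smoothly on parameters.

Along the variation $k+ug$, let $\rho$ and $\sigma$ be the derivatives of $\operatorname{Ric}-\lambda g$ and of the scalar curvature. By [Be, 1.174],
$$\sigma=(m-1)Xu,\qquad \rho=\tfrac12Ak-\tfrac{m-2}2\operatorname{Hess}^\circ u+\tfrac\sigma m\,g,\tag{3}$$
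and $Ak$ is again TT.

Finally, commuting derivatives gives $\int\nabla_ik_{jl}\nabla_jk_{il}=-mc\|k\|^2$. By Cauchy–Schwarz, $\|\nabla k\|^2\ge m\|k\|^2$, that is, $A\ge m+2c$. For either sign of $c$ this gives $A\ge m-2$ and $A-(m-2)c\ge2$. Therefore
$$\tfrac1{m-2}\|Ak\|^2-c\langle Ak,k\rangle\ge2\|k\|^2.\tag{4}$$

## 3. The main inequality

A subscript $a$ on an operator means that it acts along $M_a$. Derivatives along different factors commute. Indices $i,j,l$ refer to $M_a$, and indices $\alpha,\beta$ refer to another factor $M_b$.

Let $\int\operatorname{tr}h=0$. Write $h_a=(h_{ij})$ for the diagonal blocks of $h$, and $\omega_{ab}=(h_{i\alpha})$ for the other blocks. Apply York's decomposition to $h_a$ on each slice parallel to $M_a$, and subtract $\delta^*(\sum_a\zeta_a)$ from $h$. Modulo $\operatorname{Im}\delta^*$, we may thus assume that
$$h_a=k_a+u_ag_a,\qquad k_a\text{ is TT on every }M_a\text{-slice}.\tag{5}$$
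For a pair $a\ne b$, put
$$(Du)_{i\alpha}=\nabla_i\nabla_\alpha u,\qquad \eta_{ab}=\omega_{ab}+\tfrac c2D(u_a+u_b),\qquad P_{ab}=P_a+P_b .$$
Note that $P_aD=P_bD=0$.

Choose an orthonormal basis of $L^2(M)$ consisting of products $f$ of eigenfunctions of the factors. Expand $u_a=\sum_fv_a^f\,f$. For a given $f$, write $\Delta_af=x_af$ and $\mu=\sum_ax_a$, and let $X_a$ also denote the number $x_a-mc$. With $\kappa=\frac{2(p-2)}n-1$, define a quadratic form on $\mathbb R^r$ by
$$F_f(v)=\sum_aX_a(x_a+\mu-4c)v_a^2+\kappa\Big(\sum_aX_av_a\Big)^2+\frac m{m-1}\sum_{a:\,x_a=0}\ \sum_bx_b(x_b-\lambda)v_a^2 .$$

**Proposition.** The metric $g$ is critical. Put $Q=H_p/(p|R_g|^{p-2})$. If $h$ satisfies (5), then
$$Q(h,h)\ge2\sum_a\|k_a\|^2+4(m-1)\sum_{a<b}\big\langle(2P_{ab}-c)(P_{ab}-c)\eta_{ab},\eta_{ab}\big\rangle+(m-1)\sum_fF_f(v^f).\tag{6}$$
Equality holds if $h=f\sum_av_ag_a$, where $f$ is a nonconstant eigenfunction of a single factor.

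**Proof.** Let $g_t$ be a path of constant volume with $g_0=g$ and $\dot g=h$.

**Step 1. Complete the square.** Let $\pi_a$ be the $g_t$-orthogonal projection onto $TM_a$. Let $C_a$ be the pullback by $\pi_a$ of the tensor $(g_t)_{IK}(g_t)_{JL}-(g_t)_{IL}(g_t)_{JK}$. Put
$$E=R_{g_t}-c\sum_aC_a,$$
so that $E=O(t)$.

We have $|C_a|^2=2m(m-1)$. Each argument of $C_a$ tangent to another factor contributes a factor $O(t)$. So the pointwise product $(C_a,C_b)$ is $O(t^4)$ for $a\ne b$.

Let $s_a$ be the scalar curvature of the $M_a$-slices for $g_t$, and let $B_a=O(t)$ be their second fundamental form. The Gauss equation gives $(R,C_a)=2(s_a+|B_a|^2-|\operatorname{tr}B_a|^2)$. Therefore
$$\psi:=|R_{g_t}|^2-|R_g|^2=|E|^2+4c\sum_a\big(s_a-m\lambda+|B_a|^2-|\operatorname{tr}B_a|^2\big)+O(t^4).$$
Since $|R_g|^2=2n(m-1)$, Taylor's formula gives
$$\mathcal R_p(g_t)-\mathcal R_p(g)=\frac p2|R_g|^{p-2}\int\Big(\psi+\frac{p-2}{8n(m-1)}\psi^2\Big)dv_t+O(t^3).$$

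Step 2 will show that $\sum_a\int(s_a-m\lambda)\,dv_t=Tt^2+O(t^3)$ for a number $T$. So the first variation vanishes on tensors of the form (5). By diffeomorphism invariance, $g$ is critical and $\operatorname{Im}\delta^*$ lies in the kernel of $Q$. Moreover,
$$Q(h,h)=4cT+4c\sum_a\big(\|\dot B_a\|^2-\|\operatorname{tr}\dot B_a\|^2\big)+\|\dot E\|^2+(m-1)(\kappa+1)\Big\|\sum_aX_au_a\Big\|^2.\tag{7}$$

**Step 2. The term $T$.** Let $1+\phi_a$ be the volume density of the $M_a$-slices relative to $g_a$, so that $\phi_a=\frac m2tu_a+O(t^2)$. Expanding the determinant of $g_t$ gives
$$dv_t=\Big(\prod_a(1+\phi_a)-\frac{t^2}2\sum_{a<b}|\omega_{ab}|^2+O(t^3)\Big)dv .$$
Since the volume is constant,
$$\sum_a\int\phi_a\,dv=t^2\sum_{a<b}\Big(\frac12\|\omega_{ab}\|^2-\frac{m^2}4\langle u_a,u_b\rangle\Big)+O(t^3).$$

By Hilbert's formula [Be, 4.17], the functional $\int_{M_a}(s_\gamma-(m-2)\lambda)\,dv_\gamma$ has gradient
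$$-(\operatorname{Ric}_\gamma-\lambda\gamma)+\tfrac12(s_\gamma-m\lambda)\gamma,$$
which vanishes at $\gamma=g_a$. Apply this on each slice and integrate over the other factors:
$$\int(s_a-m\lambda)(1+\phi_a)\,dv+2\lambda\int\phi_a\,dv=-\frac{t^2}2\big\langle\rho_a-\tfrac12\sigma_ag_a,\,h_a\big\rangle+O(t^3).$$
By (3), the last inner product equals $\frac12\langle A_ak_a,k_a\rangle-\frac{m-2}2\langle\sigma_a,u_a\rangle$. Replacing $(1+\phi_a)dv$ by $dv_t$ adds $\frac m2t^2\sum_{b\ne a}\langle\sigma_a,u_b\rangle+O(t^3)$ to the first integral. Summing over $a$, we obtain
$$\begin{aligned}4cT={}&\sum_a\Big(-c\langle A_ak_a,k_a\rangle+(m-1)(m-2)c\langle X_au_a,u_a\rangle\Big)\\&+(m-1)\sum_{a<b}\Big(2mc\langle(\Delta_a+\Delta_b-mc)u_a,u_b\rangle-4\|\omega_{ab}\|^2\Big).\end{aligned}\tag{8}$$

**Step 3. The second fundamental forms.** Fix $a\ne b$ and write $\omega=\omega_{ab}$. The variation of the Christoffel symbols shows that the $\alpha$-component of $\dot B_a$ is $\delta_a^*\omega_{\cdot\alpha}-\frac12\nabla_\alpha h_a$. Its trace is $-\delta_a\omega_{\cdot\alpha}-\frac m2\nabla_\alpha u_a$. By (2) and (5), the ordered pair $(a,b)$ contributes to the second term of (7) the amount
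$$c\langle\Delta_bk_a,k_a\rangle+(m-1)\Big(4c\langle(P_a-c)\omega-Du_a,\omega\rangle-mc\langle\Delta_bu_a,u_a\rangle\Big).\tag{9}$$

**Step 4. The square.** Sort the components of $\dot E$ by the factors to which their indices belong. We discard those involving three or more factors.

*Type $aaaa$.* By the Gauss equation, these components are the variation of the curvature of the slice minus $cC_a$. Split this into its Weyl, trace-free Ricci and scalar parts. By (2) and (3), the contribution is
$$\|\dot W_a\|^2+\frac{4\|\rho_a^\circ\|^2}{m-2}+\frac{2\|\sigma_a\|^2}{m(m-1)}=\|\dot W_a\|^2+\frac{\|A_ak_a\|^2}{m-2}+(m-1)\langle X_a(\Delta_a-2c)u_a,u_a\rangle.\tag{10}$$

*Type $aaab$, which occurs four times.* Formula (1) and the identity $\delta d+d\delta=\nabla^*\nabla+\lambda$ on 1-forms give
$$2\sum_i\dot R_{iji\alpha}=(m-1)(2P_a\omega-Du_a)_{j\alpha}.$$
Also $\sum_i(\dot C_a)_{iji\alpha}=(m-1)\omega_{j\alpha}$. By skew-symmetry in $i,j$ and Cauchy–Schwarz,
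$$\sum_{i,j,l}\dot E_{ijl\alpha}^2\ge\frac2{m-1}\sum_j\Big(\sum_i\dot E_{iji\alpha}\Big)^2 .$$
So the ordered pair $(a,b)$ contributes at least
$$2(m-1)\|2(P_a-c)\omega-Du_a\|^2.\tag{11}$$

*Type $aabb$, which occurs twice for each unordered pair.* Here $\dot E=\dot R$, and (1) gives $\dot R=-\frac12d_ad_b\omega$. In our norms $\|d\xi\|^2=2\langle\delta d\xi,\xi\rangle$. So the contribution is
$$8(m-1)^2\langle P_a\omega,P_b\omega\rangle\ge16(m-1)\langle P_a\omega,P_b\omega\rangle.\tag{12}$$

*Type $abab$, which occurs four times for each unordered pair.* Again $\dot E=\dot R$, and
$$-2\dot E_{i\alpha j\beta}=\nabla_\alpha\nabla_\beta h_{ij}+\nabla_i\nabla_jh_{\alpha\beta}-\nabla_j\nabla_\alpha\omega_{i\beta}-\nabla_i\nabla_\beta\omega_{j\alpha}.$$
Let $\bar u_a$ be the mean of $u_a$ over $M_a$. Put $z_a=k_a+\bar u_ag_a$, so that $h_a=z_a+(u_a-\bar u_a)g_a$.

The tensor $\operatorname{Hess}_bz_a$ is divergence-free along $M_a$, so it is orthogonal to every term containing $\nabla_i$ or $\nabla_j$. It is also orthogonal to $\operatorname{Hess}_b(u_a-\bar u_a)\otimes g_a$. The same holds with $a$ and $b$ exchanged. The contribution is therefore at least $\|\operatorname{Hess}_bz_a\|^2+\|\operatorname{Hess}_az_b\|^2$. By (2),
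$$\|\operatorname{Hess}_bz_a\|^2=\langle\Delta_b(\Delta_b-\lambda)k_a,k_a\rangle+m\langle\Delta_b(\Delta_b-\lambda)\bar u_a,\bar u_a\rangle.\tag{13}$$

**Step 5. Add.** Discard $\|\dot W_a\|^2$. The terms containing $k_a$ are the left side of (4) and
$$\sum_{b\ne a}\big\langle\Delta_b(\Delta_b-(m-2)c)k_a,k_a\big\rangle .$$
This sum is nonnegative, because for $c=1$ the nonzero eigenvalues of $\Delta_b$ are at least $m$. This gives the first term of (6).

Next take the terms containing $\omega$, divided by $m-1$. Share the term $-4\|\omega\|^2$ of (8) equally between $(a,b)$ and $(b,a)$. With (9) and (11), the pair $(a,b)$ gives
$$\begin{aligned}&2\|2(P_a-c)\omega-Du_a\|^2+4c\langle(P_a-c)\omega-Du_a,\omega\rangle-2\|\omega\|^2\\&\qquad=8\|P_a\omega\|^2-12c\langle P_a\omega,\omega\rangle+2\|\omega+cDu_a\|^2 .\end{aligned}$$
Add the same expression for $(b,a)$, and add $16\langle P_a\omega,P_b\omega\rangle$ from (12). By the parallelogram law, the total is
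$$\big\langle(8P_{ab}^2-12cP_{ab}+4)\eta_{ab},\eta_{ab}\big\rangle+\|D(u_a-u_b)\|^2.\tag{14}$$
The first summand gives the second term of (6).

What remains involves only the $u_a$, and splits over the basis $f$. Divide again by $m-1$. From (8), (9), (10) and (14), the coefficient of $v_a^2$ is
$$(m-2)cX_a-mc(\mu-x_a)+X_a(x_a-2c)+x_a(\mu-x_a)=X_a(x_a+\mu-4c)-X_a^2 .$$
The coefficient of $v_av_b$, for $a<b$, is
$$2mc(x_a+x_b-mc)-2x_ax_b=-2X_aX_b .$$
Adding the last terms of (7) and (13) gives $F_f$. This proves (6).

Finally, let $h=f\sum v_ag_a$ with $f$ a function on $M_1$, say. Then $k_a$, $\omega_{ab}$, $Du_a$ and $\dot W_a$ all vanish. By (1), the only nonzero mixed components of $\dot E$ have type $1b1b$, and they equal $-\frac12\operatorname{Hess}_1z_b$. So every inequality above is an equality. ∎

## 4. Proof of the theorem

Let $\|h\|_*$ be the $L^2$ distance from $h$ to $\operatorname{Im}\delta^*$. It equals $\|h\|$ when $\delta h=0$. Strict stability is therefore equivalent to $Q(h,h)\ge\epsilon\|h\|_*^2$ for volume-preserving $h$ of the form (5).

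The tensor $h+c\,\delta^*(\sum_ad_au_a)$ has diagonal blocks $k_a+u_ag_a+c\operatorname{Hess}_au_a$ and off-diagonal blocks $\eta_{ab}$. By (2),
$$\|h\|_*^2\le\sum_a\|k_a\|^2+2\sum_{a<b}\|\eta_{ab}\|^2+\sum_fG_f(v^f),\qquad G_f(v)=\sum_aX_a(x_a-c)v_a^2.\tag{15}$$
We compare (6) with (15) term by term.

**The terms in $\eta$.** If $c=-1$, then $(2P_{ab}+1)(P_{ab}+1)\ge1$, since $P_{ab}\ge0$.

Let $c=1$ and $r=2$. By (2), $P_a\ge1$ on coclosed forms, with equality exactly on Killing forms. Also $P_a=0$ on exact forms. By Hodge theory, the eigenvalues of $P_{12}$ form a closed discrete subset of $\{0\}\cup[1,\infty)$. Hence $(2P_{12}-1)(P_{12}-1)$ is uniformly positive on the orthogonal complement of $\ker(P_{12}-1)$.

This kernel is spanned by products of a Killing form $\xi$ on one factor and an exact form $d\chi$ on the other. The corresponding symmetric tensor is $2\delta^*(\chi\xi)$. So this component of $\eta_{12}$ can be omitted from (15).

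To prove stability, it now suffices to show that
$$F_f\ge\epsilon\,G_f\quad\text{with $\epsilon>0$ independent of $f$}.\tag{16}$$
For constant $f$, this is needed only when $\sum v_a=0$, by the volume constraint. In that case $F_f=4m|v|^2=4G_f$.

From now on let $\mu>0$. The last term of $F_f$ is nonnegative. When all $X_a\ge0$, Cauchy–Schwarz gives
$$\Big(\sum_aX_av_a\Big)^2\le(\mu-nc)\sum_aX_av_a^2.\tag{17}$$

**Proof of (b).** Here $X_a>0$ and $\kappa\ge-4/n$. By (17),
$$F_f\ge\sum_aX_a\Big(x_a+\big(1-\tfrac4n\big)\mu\Big)v_a^2\ge\frac\mu3\sum_aX_av_a^2\ge\frac{\mu}{3(\mu+1)}\,G_f .$$
The middle inequality uses $x_1=\mu$ and $n\ge3$ if $r=1$, and $n\ge6$ if $r\ge2$. Since $\mu$ is at least the first positive eigenvalue of $M$, (16) follows. ∎

**Proof of (a).** Let $c=1$ and $p\ge2$, so that $\kappa\ge-1$. If all $x_a>0$, then all $X_a\ge0$, and (17) gives
$$F_f\ge\sum_aX_a(x_a+n-4)v_a^2\ge G_f.\tag{18}$$
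For $r=1$ this covers every nonconstant $f$. ∎

**Proof of (c).** By (18), only eigenfunctions of a single factor remain, say $x_1=x>0$ and $x_2=0$. Put $X=x-mc$. For either sign of $c$,
$$F_f(v)=X(2x-4c)v_1^2+m\,q(x)v_2^2+\kappa(Xv_1-mcv_2)^2,\qquad m\kappa=p-m-2.\tag{19}$$
Now let $c=1$. If $x=m$, then $F_f=m(p-p_m)v_2^2$ and $G_f=mv_2^2$.

Otherwise $x\ge2m+2$, and so $q(x)>12$. In the variables $y=(Xv_1,mv_2)$,
$$F_f=\theta_1y_1^2+\theta_2y_2^2+\kappa(y_1-y_2)^2,\qquad\theta_1=\frac{2x-4}{x-m}>2,\qquad\theta_2=\frac{q(x)}m,$$
and $G_f\le2|y|^2$. The minimum of $\theta_1y_1^2+\theta_2y_2^2$ on the line $y_1-y_2=1$ is $(\theta_1^{-1}+\theta_2^{-1})^{-1}$, and it is attained where $y_2\ne0$. So $F_f$ is positive definite exactly when $p>p_x$.

For all but finitely many $x$ we have $\theta_2\ge4$. Then $\kappa\ge-1$ gives $F_f\ge\frac12|y|^2\ge\frac14G_f$. Thus (16) holds if $p>p_x$ for all $x$.

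Conversely, suppose $p\le p_x$ for some $x$. We have just found $v$ with $F_f(v)\le0$ and $v_2\ne0$. By the equality case of the Proposition, $h=f(v_1g_1+v_2g_2)$ has $Q(h,h)\le0$. But $\|h\|_*>0$, because $h$ is not orthogonal to the divergence-free tensor $fg_2$. So $g$ is not strictly stable.

Finally, for $x\ge2m+2$ we have
$$p_x<m+2-\big(\tfrac16+\tfrac1{12}\big)^{-1}=m-2<\frac{(2m-1)(m-2)}{m-1}=p_m .$$
Since $m$ is an eigenvalue of the round sphere, the last two assertions of (c) follow. ∎

**Proof of (d).** If $r=1$, formulas (7), (8) and (10) compute $Q$ exactly on $k+ug$. By conformal invariance, $\dot W$ depends only on $k$. So no term couples $k$ and $u$. As $\operatorname{Im}\delta^*$ lies in the kernel of $Q$, the Hessian is diagonal.

Let $r=2$, and let $f$ be an eigenfunction of $M_1$ with eigenvalue $x>0$ and $\|f\|=1$. Since $\operatorname{div}\operatorname{Hess}f=(\lambda-x)\,df$, the tensor
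$$h=m\operatorname{Hess}f+m(x-\lambda)fg_1-(m-1)(x-mc)fg_2$$
is TT. Its first summand lies in $\operatorname{Im}\delta^*$. Polarizing the equality case of the Proposition and using (19), we find
$$\begin{aligned}Q(h,fg)&=m(m-1)\,x(x-mc)\big(x-4c+\kappa(x-2mc)\big)\\&=(m-1)\,x(x-mc)\big((p-2)x-2mc(p-m)\big).\end{aligned}$$
Since $m\ge3$, the numbers $p-2$ and $p-m$ cannot both vanish. So $Q(h,fg)\ne0$ for all large $x$. ∎

**Remarks.**

1. Formula (19) locates an error in [M1, §5.2]. For $f$ on one factor, the coefficient of $c\|df\|^2$ in $Q(fg,fg)$ is $-4(m-1)(p-1)$. The value given there is $-2(m-1)(2p-m-1)$.

2. Unlike (b), part (c) does not extend to any number of factors. Let $r\ge3$ and $M_1=S^m$. Take $f$ linear on $M_1$ and $v=(0,1,-1,0,\dots,0)$. Then $F_f(v)=2m\,q(m)$, which is negative for $m\ge6$. These products are unstable for every $p$.
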